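\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title{A Short Proof of Stable Self-similar Blow-up for $C^{1,\alpha}$ Solutions to the Incompressible Euler Equations on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

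\begin{abstract}
We give a short proof of the theorem of Elgindi, Ghoul and Masmoudi on stable blow-up of finite-energy $C^{1,\alpha}$ solutions to the Euler equation. Stability is obtained in their norms, for perturbations with swirl, and Elgindi's self-similar profile is constructed in the course of the proof. The main point is a rescaling in which the linearized operator is an outgoing transport operator plus a Volterra integral. One monotone weight then gives coercivity at every order, with no orthogonality condition.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Euler equation}

The velocity $u$ and pressure $p$ of an ideal fluid filling $\R^3$ satisfy
\begin{equation}\label{Euler}
\pr_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0.
\end{equation}
Solutions in $L^\infty_t(L^2\cap W^{1,\infty})$ conserve energy, and the $L^2$ estimate for the difference of two solutions shows that they are unique. The energy does not control $\nabla u$, however. Elgindi \cite{E} found self-similar $C^{1,\alpha}$ solutions whose gradient becomes infinite in finite time. These have infinite energy. Elgindi, Ghoul and Masmoudi \cite{EGM} proved that they are stable, and obtained finite-energy blow-up by truncation. Our purpose is to prove the result of \cite{EGM} by a simpler argument that uses no result of either paper.

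\subsection{The vorticity equation}\label{Local}

The vorticity $\bom=\nabla\times u$ solves
\begin{equation}\label{Vorticity}
\pr_t\bom+u\cdot\nabla\bom=\bom\cdot\nabla u,\qquad u=\nabla\times(-\Delta)^{-1}\bom .
\end{equation}
We use the classical local theory in the following form \cite[Chapter 4]{MB}. If $0<\beta<1$ and $\bom_0\in C^\beta_c(\R^3)$ is divergence-free, there is a maximal solution $u\in L^\infty_{\rm loc}([0,T_*);L^2\cap C^{1,\beta})$. If $T_*<\infty$, then $\int_0^{T_*}\|\bom\|_{L^\infty}dt=\infty$.

\subsection{Statement of the Main Theorem}

\begin{theorem}\label{Main}
For every sufficiently small $\beta>0$ there is a divergence-free $u_0\in L^2\cap C^{1,\beta}(\R^3)$ with $\bom_0\in C^\beta_c(\R^3)$ and the following property. The unique solution of \eqref{Euler} has finite energy, belongs to $C^{1,\beta}_{x,t}(\R^3\times[0,T])$ for all $T<1$, and satisfies
\[\lim_{t\to1}\int_0^t\|\bom(t')\|_{L^\infty}\,dt'=+\infty .\]
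The blow-up is asymptotically self-similar and stable, in the sense of Theorems \ref{Stability} and \ref{Modulated}.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{EGM}. Theorem \ref{Modulated} is the stability statement \cite[Theorem 2]{EGM}, and it follows from Theorem \ref{Stability} by a change of variables. We keep the letter $\alpha$ for the small parameter of \cite{E,EGM}; the H\"older exponent is $\beta=\alpha/3$.
\end{remark}

\subsection{Discussion of the Result and its Proof}

The proof in \cite{EGM} takes from \cite{E} the exact profile and the low-order coercivity and elliptic estimates. It extends the estimates to higher order, derives laws for two modulation parameters, and treats the swirl with three more inner products. We replace these steps as follows.

\subsubsection*{Linearized Operator and Normalization}
For small $\alpha$, the strain at a point is, to leading order, an integral of the vorticity over all larger radii. We dilate space at a \emph{fixed} rate and let the strain at the origin determine the amplitude. The linearized equation then sees only the difference between the strain at a point and the strain at the origin, which is an integral over \emph{smaller} radii. Transport also carries information from small radii to large ones. A bounded weight that decreases with the radius therefore absorbs the non-local term, whatever its size or sign, and it absorbs all commutators too. No projection, orthogonality condition or induction on the number of derivatives is needed.

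\subsubsection*{Biot--Savart Law, Swirl and Profile}
The stream function divided by $r^2z$ is a Newtonian potential in $\R^7$, where the weights of \cite{E} become Muckenhoupt weights. The basic elliptic estimate is then a case of the weighted Calder\'on--Zygmund inequality. For the swirl, we take the remaining components of $\bom$ as unknowns. No derivative is lost, and the same inner product serves for all components. Finally, the rescaled flow is a contraction near an explicit approximate profile. Its fixed point is the exact profile, so existence and stability come from one estimate.

Apart from textbook analysis, we use only the local theory above and the weighted Calder\'on--Zygmund inequality stated in Section \ref{Elliptic}.

\subsection{Previous Works}

The scenario, the variable $\rho^\alpha$, the approximate profile, the leading term of the Biot--Savart law and the radial and angular weights are all due to Elgindi \cite{E}. Isolating such a leading term goes back to Kiselev and \v Sver\'ak \cite{KS}. That the swirl grows no faster than the angular vorticity was observed in \cite{EGM}. Normalizing by the behavior at the origin, and obtaining an exact profile from the stability of an approximate one, are ideas used by Chen, Hou and Huang \cite{CHH}; see also Chen and Hou \cite{CH}. The seven-dimensional potential appears in the work of Shao, Wei, Zhang and Zhang \cite{SWZZ}. Absorbing a Volterra term by a weight is a classical device, and Collot, Prange and Tan \cite{CPT} treat a term of this kind with a weight in a blow-up problem for the porous medium equation. Our contribution is to arrange the problem so that these tools suffice.

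There are now several other constructions of finite-energy blow-up. C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} use a cascade of vortex rings. For flows without swirl, every exponent below $1/3$ is reached by Shkoller \cite{Sh}, by Chen \cite{Chen}, in \cite{SWZZ}, and by a short multiscale argument of Bang and Cheskidov \cite{BC}. Blow-up from smooth data is the subject of the preprints \cite{OA,SWZ}. These works go far beyond Theorem \ref{Main} in regularity, but they do not give its stability statement. The stability in \cite{Chen,SWZZ} has finite codimension, that in \cite{Sh} does not concern convergence to a profile, and \cite{BC} does not assert stability under general perturbations. Our method requires $\alpha$ to be small.

\subsection{Organization of the Paper}

Section \ref{Setup} derives the rescaled equation, states the stability theorems and deduces Theorem \ref{Main}. Sections \ref{Coercivity} and \ref{Elliptic} contain the coercivity and elliptic estimates. Theorem \ref{Stability} is proved in Section \ref{Final} and Theorem \ref{Modulated} in Section \ref{Laws}. The product rules are in the appendix.

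\subsection{Notation}

\subsubsection*{Functions, variables, and parameters}
Throughout, $0<\alpha\le\frac1{10}$. Constants $C$ may depend on the number of derivatives, but depend on $\alpha$ only when written $C_\alpha$. In cylindrical coordinates $(r,\phi,z)$ with $r,z>0$, let $(r,z)=\rho(\cos\theta,\sin\theta)$. The variable $y$ is a multiple of $\rho^\alpha$. We work on the plane with coordinates
\[\xi=\log y,\qquad \sigma=\log\tan\theta .\]
Set
\[m=\sin\theta\cos\theta=\frac1{2\cosh\sigma},\qquad P=\cos^2\theta-2\sin^2\theta,\qquad \langle g\rangle=3\int_0^{\pi/2}g\sin\theta\cos^2\theta\,d\theta,\]
\[L=\frac2{1+y},\qquad f=\frac{2y}{(1+y)^2},\qquad w=\frac1{y^{1/2}f},\qquad \Gamma=\frac{(\sin\theta\cos^2\theta)^{\alpha/3}}{c_\alpha}.\]
The constant $c_\alpha$ is chosen so that $\langle\Gamma\rangle=1$, and it tends to $1$ as $\alpha\to0$. We have $\pr_\sigma=m\pr_\theta$, $\pr_\sigma\log m=\cos2\theta$, $|\pr_\xi^jf|\le C_jf$, and
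\begin{equation}\label{Identities}
\pr_\xi L=-f,\qquad \pr_\xi\log f=L-1,\qquad \pr_\xi\log w=\tfrac12-L,\qquad \pr_\sigma\log\Gamma=\tfrac\alpha3P .
\end{equation}

\subsubsection*{Norms and Operators}
Define
\[\Lambda g(\xi)=\int_\xi^\infty\langle g\rangle\,d\xi',\qquad \Lambda_0g=\Lambda g(-\infty),\qquad \cV g(\xi)=\int_{-\infty}^\xi e^{-(\xi-\xi')/2}g(\xi')\,d\xi' .\]
On vectors, $\Lambda$ and $\Lambda_0$ act on the first component. The operator $\Lambda$ is called $L_{12}$ in \cite{E,EGM}.

For $I=(i_1,i_2)$ let $\pr^I=\pr_\xi^{i_1}\pr_\sigma^{i_2}$. The space $X^k$ has the norm
\[\|g\|_k^2=\sum_{|I|\le k}\int_{\R^2}|\pr^Ig|^2\pi_I\,d\xi d\sigma,\qquad
\pi_I=\begin{cases}m^{1/100},&i_2=0,\\ \alpha^{-1}m^{-\alpha/10},&i_2\ge1.\end{cases}\]
The second weight is the larger one. The factor $\alpha^{-1}$ makes $X^k$, $k\ge3$, an algebra contained in $L^\infty$, uniformly in $\alpha$ (see the appendix). We write $\|g\|_{k,\ul}$ for the supremum over $n\in\mathbb Z$ of the same norm on the strip $n<\xi<n+1$. For a vector field $B=(B^\xi,B^\sigma)$ let
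\[[B]_k=\|B\|_{k,\ul}+\alpha^{-1/2}\|m^{-1/2}\pr_\sigma B^\xi\|_{L^\infty}.\]
If $g=g(\xi)$ and $q=q(\theta)$ is a fixed trigonometric polynomial, then
\begin{equation}\label{Multipliers}
\|g\|_{k,\ul}\le C\|g\|_{W^{k,\infty}},\qquad \|g\|_k\le C\|g\|_{H^k(\R)},\qquad \|q\|_{k,\ul}\le C\alpha^{-1/2},\qquad \|\Gamma\|_{k,\ul}\le C.
\end{equation}
Indeed, for $j\ge1$ we have $|\pr_\sigma^jq|\le Cm$ and $|\pr_\sigma^j\Gamma|\le C\alpha m^{\alpha/3}$, while $\int m^c\,d\sigma\le2/c$ for $c>0$.

\section{The Setup}\label{Setup}

\subsection{Axi-symmetric Euler}

We consider axi-symmetric flows with $u^r,u^\phi$ even and $u^z$ odd in $z$, and work in the quadrant $r,z>0$. Put $\omega=\pr_ru^z-\pr_zu^r$, $V=u^\phi/r$, $a=u^r/r$ and $b=u^z/z$. Then $\bom=\omega^re_r-\omega e_\phi+\omega^ze_z$, where
\begin{equation}\label{Compatible}
\omega^r=-r\pr_zV,\qquad \omega^z=2V+r\pr_rV .
\end{equation}
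Equation \eqref{Vorticity} and the transport of $ru^\phi$ give, for $\Omega=(\omega,\omega^r,\omega^z,V)$,
\begin{equation}\label{Axi}
(\pr_t+a\,r\pr_r+b\,z\pr_z)\Omega=\cM\Omega,\qquad
\cM=\begin{pmatrix}a&2V&0&0\\0&\pr_ru^r&\pr_zu^r&0\\0&\pr_ru^z&\pr_zu^z&0\\0&0&0&-2a\end{pmatrix}.
\end{equation}
We treat the four components as independent unknowns.\footnote{The coupling term $2V\omega^r$ is printed with the opposite sign in \cite{EGM}. Its sign plays no role in the estimates.} The relations \eqref{Compatible} persist if they hold initially. Indeed, differentiating the equation for $V$ shows that both sides solve the same linear ODE along trajectories.

The velocity with Stokes stream function $r^2z\Phi$ is divergence-free and is given by
\begin{equation}\label{BS}
a=\Phi+z\pr_z\Phi,\qquad b=-2\Phi-r\pr_r\Phi,\qquad
-\Big(\pr_r^2+\frac3r\pr_r+\pr_z^2+\frac2z\pr_z\Big)\Phi=\frac{\omega}{rz}.
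\end{equation}
The operator in parentheses is the Laplacian of $\R^7=\R^4\times\R^3$, with $r$ and $z$ the radii in the two factors. We take $\Phi$ to be the Newtonian potential of $\omega/(rz)$. It converges absolutely if $|\omega|\lesssim\min(\rho^c,\rho^{-c})$ for some $c>0$, which will always be the case. The maps from $\Omega$ to $\Phi,a,b,\cM$ are linear and commute with dilations.

\subsection{Self-similar variables}

Write
\begin{equation}\label{Rescale}
\Omega=\frac{2\alpha}{\ell(s)}W(\xi,\sigma,s),\qquad y=e^\xi=e^s\rho^\alpha,\qquad \frac{dt}{ds}=\ell,\qquad \frac{\ell_s}{\ell}=1-\Lambda_0W .
\end{equation}
The last equation is our only normalization. With $D=\rho\pr_\rho=\alpha\pr_\xi$ we have
\[r\pr_r=\cos^2\theta\,D-\pr_\sigma,\qquad z\pr_z=\sin^2\theta\,D+\pr_\sigma .\]
Thus, with $\nabla=(\pr_\xi,\pr_\sigma)$, equation \eqref{Axi} becomes
\begin{equation}\label{WEq}
\pr_sW+\pr_\xi W+(\Lambda_0W-1)W+v\cdot\nabla W=\cM W,\qquad v=\big(\alpha(a\cos^2\theta+b\sin^2\theta),\,b-a\big),
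\end{equation}
where $\Phi,a,b,\cM$ are now computed from $2\alpha W$.

We shall see that $\Phi$ is close to $\Lambda W$ and varies slowly. A constant $\Phi$ would give $v=\Phi\,(\alpha P,-3)$ and $\cM=\Phi\cM_0$, where $\cM_0=\operatorname{diag}(1,1,-2,-2)$. We therefore define remainders $\tilde v$ and $\tilde\cM$, linear in $W$, by
\[v=(\Lambda W)(\alpha P,-3)+\tilde v,\qquad \cM=(\Lambda W)\cM_0+\tilde\cM .\]

\subsection{The equation for the perturbation}

Elgindi's approximate profile is $F_*=\Gamma f$. By \eqref{Identities} and $L-2=-yL$,
\[\Lambda F_*=L,\qquad (\pr_\xi+1-L)F_*=0,\qquad (\alpha P,-3)\cdot\nabla F_*=-\alpha PyLF_* .\]
Let $e_1=(1,0,0,0)$ and set
\[W=F_*e_1+H/w .\]
Since $wF_*=y^{-1/2}\Gamma$ and $1/w=y^{1/2}f$, the two leading non-local terms combine into a Volterra integral:
\[wF_*\,\big(\Lambda_0(H/w)-\Lambda(H/w)\big)=\Gamma\,\cV\big(f\langle H_1\rangle\big).\]
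Multiplying \eqref{WEq} by $w$ now gives the equivalent equation
\begin{equation}\label{HEq}
\pr_sH+\cL H+B(H)\cdot\nabla H=N(H),
\end{equation}
where
\begin{align}
\cL H&=\pr_\xi H+\tfrac12H-3L\pr_\sigma H+L\operatorname{diag}(0,0,3,3)H+\Gamma\,\cV\big(f\langle H_1\rangle\big)e_1,\label{DefL}\\
B(H)&=\big(\alpha P\Lambda W,\,-3\Lambda(H/w)\big)+\tilde v,\label{DefB}\\
N(H)&=\Big[(\tfrac12-L)B^\xi(H)-\Lambda_0(H/w)+\Lambda(H/w)\cM_0+\tilde\cM\Big]H\notag\\
&\qquad+y^{-1/2}\Gamma\Big[\alpha PyL\,\Lambda W-\tilde v\cdot(L-1,\tfrac\alpha3P)+\tilde\cM_{11}\Big]e_1.\label{DefN}
\end{align}

\subsection{Stability Theorem}

\begin{theorem}\label{Stability}
Let $k\ge4$. There are $\epsilon_0,\alpha_0,C>0$ such that the following holds for $0<\alpha<\alpha_0$. Equation \eqref{HEq} has a stationary solution $\bar H=\bar H_1e_1$ with $\|\bar H\|_{k+1}\le C\sqrt\alpha$. Every datum with $\|H(0)\|_k\le\epsilon_0$ has a unique solution $H\in L^\infty_{\rm loc}([0,\infty);X^k)$, and
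\begin{equation}\label{Decay}
\|H(s)-\bar H\|_k+\|\pr_sH(s)\|_{k-1}\le Ce^{-s/5}\|H(0)-\bar H\|_k .
\end{equation}
\end{theorem}

We next recall the formulation of \cite{EGM}. With $\gamma_0=\frac{99}{100}$ and $\gamma_i=1+\frac\alpha{10}$ for $i\ge1$, let
\[\|g\|_{\cH^k}^2=\sum_{i+j\le k}\int_0^\infty\!\!\int_0^{\pi/2}\big|(\sin2\theta\,\pr_\theta)^i(y\pr_y)^jg\big|^2\frac{(1+y)^4}{y^4}\frac{d\theta\,dy}{(\sin2\theta)^{\gamma_i}},\]
\[\cE=\|\eps\|_{\cH^k}+\|\cU\|_{\cH^{k+1}}+\|\pr_\theta\cU\|_{\cH^k}+\|\tan\theta\,\cU\|_{\cH^k}.\]
Given a profile $F$ and an exponent $\delta$, a \emph{modulated solution} is a solution of \eqref{Compatible}--\eqref{BS} of the form
\begin{equation}\label{ModForm}
\omega=\frac1\lambda(F+\eps)\Big(\frac{\mu\rho^\alpha}{\lambda^{1+\delta}},\theta,\tau\Big),\qquad
u^\phi=\frac\rho\lambda\,\cU\Big(\frac{\mu\rho^\alpha}{\lambda^{1+\delta}},\theta,\tau\Big),\qquad \frac{dt}{d\tau}=\lambda .
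\end{equation}
Here $\cE$ is locally bounded in $\tau$, the parameters $\lambda,\mu>0$ are locally Lipschitz with $\lambda(0)=\mu(0)=1$, and
\begin{equation}\label{ModLaws}
\Lambda_0\eps=0,\qquad \frac{\mu_\tau}\mu=(2+\delta)\Big(\frac{\lambda_\tau}\lambda+1\Big).
\end{equation}

\begin{theorem}\label{Modulated}
Let $k\ge4$. There are $\alpha_0,\delta_0>0$ such that for $0<\alpha<\alpha_0$ there is a self-similar solution $\omega=(1-t)^{-1}F(\rho^\alpha/(1-t)^{1+\delta},\theta)$ without swirl which is stable in the following sense. Every $(\eps_0,\cU_0)$ with $\cE(0)<\delta_0\alpha^{3/2}$ and $\Lambda_0\eps_0=0$ generates a unique modulated solution for all $\tau\ge0$, and
\[|\mu_\tau|+\Big|\frac{\lambda_\tau}\lambda+1\Big|+\cE(\tau)\le C_\alpha\,\cE(0)\,e^{-\tau/6}.\]
\end{theorem}

The profile $F$ is the one used in \cite{EGM}; see Remark \ref{Same}.

\subsection{Solutions with compactly supported vorticity and finite energy}

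\begin{proof}[Proof of Theorem \ref{Main}]
Consider a solution from Theorem \ref{Stability}, with $\ell(0)=1$, whose initial $\Omega$ satisfies \eqref{Compatible} and vanishes for large $\rho$. By \eqref{Decay}, after decreasing $\epsilon_0$ and $\alpha_0$, we have $|\Lambda_0W-2|\le\frac1{10}$ and $W_1(0,0,s)\ge\frac14$ for all $s$. Hence $\ell\le e^{-9s/10}$, the time $T=\int_0^\infty\ell\,ds$ is finite, and
\begin{equation}\label{BKM}
\int_0^{t(s)}\|\omega\|_{L^\infty}\,dt\ge\frac{\alpha s}2\to\infty .
\end{equation}

We check that this is an Euler solution on all of $\R^3$. By Proposition \ref{EllipticProp}, the functions $a,b,\cM,\Omega$ are bounded on $[0,T']$ for each $T'<T$. So $u$ extends by symmetry to a divergence-free Lipschitz field with $|u^r|\lesssim r$ and $|u^z|\lesssim|z|$. The equation $\pr_t\bom+\operatorname{div}(u\otimes\bom)=\bom\cdot\nabla u$ holds off the set $\{rz=0\}$. Cutting off at distance $\epsilon$ from the axis and the plane produces errors that are bounded uniformly in $\epsilon$ and whose supports shrink to a null set. The equation therefore holds in distributions on $\R^3$. The support of $\Omega$ moves with the flow and stays bounded on $[0,T']$, so \eqref{BS} gives $u=O(\rho^{-4})$. Thus $u$ is the unique solution of \eqref{Euler} in $L^\infty([0,T'];L^2\cap W^{1,\infty})$.

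If in addition $\bom_0\in C^\beta$, then $u$ is the solution of Section \ref{Local}, and $T_*=T$ by the continuation criterion and \eqref{BKM}. Regularity in time follows from $\pr_tu=-u\cdot\nabla u+\nabla\Delta^{-1}\operatorname{tr}(\nabla u)^2$. This formula gives $\pr_tu\in L^\infty_tC^\beta_x$, so $\nabla u\in C^\beta_tL^\infty_x$ by interpolation. As $\bom$ has bounded support, also $\nabla u\in C^\beta_tL^2_x$. The formula then gives $\pr_tu\in C^\beta_tL^\infty_x$.

It remains to choose the data. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and take $W(0)=\chi(\xi-n)F_*e_1$. Then $H(0)=(\chi(\xi-n)-1)y^{-1/2}\Gamma e_1$, so $\|H(0)\|_k\le Ce^{-n/2}<\epsilon_0/2$ for large $n$. In the original variables,
\[\bom_0=-\frac{4\alpha}{c_\alpha}\,\frac{\operatorname{sgn}(z)\,(r^2|z|)^{\alpha/3}}{(1+\rho^\alpha)^2}\,\chi(\alpha\log\rho-n)\,e_\phi\ \in\ C^{\alpha/3}_c(\R^3).\]
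This datum lies in the interior of the ball of Theorem \ref{Stability}. Section \ref{Laws} shows that its solution also enters the ball of Theorem \ref{Modulated}, so restarting at a later time gives a datum that lies in that ball after rescaling. Finally, replacing $u$ by $Tu(x,Tt)$, where $T$ is the lifespan, moves the blow-up time to $1$.
\end{proof}

\section{Coercivity}\label{Coercivity}

For $M>0$ define
\[(H,H')_k=\sum_{|I|\le k}\int\pr^IH\cdot\pr^IH'\;e^{ML}\pi_I\,d\xi d\sigma,\qquad |H|_k^2=(H,H)_k .\]
Since $0<L<2$, we have $\|H\|_k\le|H|_k\le e^M\|H\|_k$.

\begin{proposition}\label{CoercivityProp}
For each $k$ there is $M$, independent of $\alpha$, such that $(\cL H,H)_k\ge\frac13|H|_k^2$ for all $H\in X^{k+1}$.
\end{proposition}

\begin{proof}
In this proof the constants do not depend on $M$. Let
\[Q^2=\sum_{|I|\le k}\int f\,|\pr^IH|^2e^{ML}\pi_I\,d\xi d\sigma .\]
As $\pr_\xi L=-f$, integration by parts gives
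\[(\pr_\xi H+\tfrac12H,H)_k=\tfrac12|H|_k^2+\tfrac M2Q^2 .\]

Apply $\pr^I$ to the next two terms of \eqref{DefL}, and suppose first that no derivative falls on $L$. The diagonal term is then non-negative. Since $|\pr_\sigma\log\pi_I|\le\frac1{100}$, integration by parts shows that $-3L\pr_\sigma$ contributes at least $-\frac3{100}|H|_k^2$ in total. If a derivative falls on $L$, we get a term bounded by $Cf|\pr^JH|$ with $|J|\le k$ and $\pi_J\ge\pi_I$. These terms contribute at least $-CQ|H|_k$.

For the last term, the fact that $e^{ML}$ is decreasing gives $e^{ML/2}|\cV g|\le\cV(e^{ML/2}|g|)$. By Young's inequality, $\cV$ has norm at most $2$ on $L^2(e^{ML}d\xi)$ for every $M$. Also $\cV$ commutes with $\pr_\xi$, and for $|I|\le k$,
\[\big|\pr_\xi^{i_1}(f\langle H_1\rangle)\big|^2\le Cf\sum_{j\le k}\int|\pr_\xi^jH|^2m^{1/100}d\sigma,\qquad \int|\pr_\sigma^{i_2}\Gamma|^2\pi_I\,d\sigma\le C .\]
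Hence $|\Gamma\,\cV(f\langle H_1\rangle)|_k\le CQ$. Altogether,
\[(\cL H,H)_k\ge\tfrac{47}{100}|H|_k^2+\tfrac M2Q^2-CQ|H|_k ,\]
and the claim follows for large $M$.
\end{proof}

From now on $M=M(k)$ is fixed.

\section{Elliptic Estimates}\label{Elliptic}

A weight $\nu$ on $\R^n$ belongs to $A_2$ if the product of the averages of $\nu$ and $\nu^{-1}$ over a cube is bounded uniformly over all cubes. In that case $\nabla^2(-\Delta)^{-1}$ is bounded on $L^2(\nu)$, with a norm controlled by $n$ and this bound; see \cite{CF} or \cite[Chapter V]{St}. The power $|x|^c$ belongs to $A_2(\R^n)$ for $|c|<n$, uniformly for $c$ in compact subsets of this range. It follows from the definition that products of $A_2$ weights in separate variables, and geometric means of two $A_2$ weights, are in $A_2$.

\begin{proposition}\label{EllipticProp}
Let $k\ge3$ and let $h=1$ or $h=y^{-1/2}$. If $e^{|\xi|/2}W$ is bounded, then
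\[\|h\tilde v\|_k+\|h\tilde\cM\|_k\le C\sqrt\alpha\,\|hW\|_k,\qquad [\tilde v]_k\le C\sqrt\alpha\,\|W\|_k .\]
\end{proposition}

\begin{proof}
By dilation invariance we may take $y=\rho^\alpha$. Write $\omega=2\alpha W_1$, $\eta=\frac1{100}$, and
\[G=(G_1,G_2)=(D\Phi,\pr_\theta\Phi),\qquad \|g\|_{Y^j}^2=\sum_{|I|\le j}\int|\pr^Ig|^2h^2m^\eta\,d\xi d\sigma .\]
Note that $\|\omega\|_{Y^k}\le C\alpha\|hW\|_k$.

\medskip\noindent\emph{Step 1: the basic estimate.} We prove, first for $j=0$, that
\begin{equation}\label{Basic}
\|G\|_{Y^j}+\|mDG\|_{Y^j}+\|\Phi-\Lambda W\|_{Y^j}\le C\|\omega\|_{Y^j}.
\end{equation}
We have $d\xi d\sigma=\alpha\,drdz/(rz)$, and Lebesgue measure on $\R^7$ is a multiple of $r^3z^2drdz$. Thus $\|rz\,g\|_{Y^0}$ is a constant multiple of the norm of $g$ in $L^2(\R^7,\nu)$, where
\[\nu=r^{\eta-2}z^{\eta-1}\rho^{-c},\qquad c=2\eta\quad\text{or}\quad c=2\eta+\alpha .\]
This is the geometric mean of $r^{2\eta-4}z^{2\eta-2}$ and $\rho^{-2c}$, so it belongs to $A_2(\R^4\times\R^3)$ uniformly in $\alpha$. Applying the weighted inequality to truncations of $\omega/(rz)$ and passing to the limit, we get
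\[\|rz\,\nabla^2_{\R^7}\Phi\|_{Y^0}\le C\|\omega\|_{Y^0}.\]
In an orthonormal frame, the entries of this Hessian include $r^{-1}\pr_r\Phi$, $z^{-1}\pr_z\Phi$ and the two components of $\rho^{-2}(DG-G)$. So we control in $Y^0$ the quantities
\[z\pr_r\Phi=mG_1-\sin^2\theta\,G_2,\qquad r\pr_z\Phi=mG_1+\cos^2\theta\,G_2,\qquad m(DG-G),\]
and therefore $G_2$, $mG_1$ and $mDG$.

Let $\bar g=\frac{15}2\int_0^{\pi/2}g\cos^3\theta\sin^2\theta\,d\theta$ be the spherical mean in $\R^7$. Hardy's inequality
\[\int|g-g(0)|^2e^{-\eta|\sigma|}d\sigma\le4\eta^{-2}\int|\pr_\sigma g|^2e^{-\eta|\sigma|}d\sigma\]
and the Cauchy--Schwarz inequality give $\|g-\bar g\|_{Y^0}\le C\|\pr_\sigma g\|_{Y^0}$ and $\|\bar g\|_{Y^0}\le C\|mg\|_{Y^0}$. Since $\pr_\sigma G_1=mDG_2$ and $\pr_\sigma\Phi=mG_2$, we now control $G_1$ and $\Phi-\bar\Phi$. The spherical mean of $\omega/(rz)$ is $5\alpha\rho^{-2}\langle W_1\rangle$, so Newton's formula for radial potentials reads
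\[\bar\Phi(\rho)=\alpha\int_\rho^\infty\langle W_1\rangle\frac{d\rho'}{\rho'}+\alpha\int_0^\rho\Big(\frac{\rho'}\rho\Big)^5\langle W_1\rangle\frac{d\rho'}{\rho'} .\]
The first term is $\Lambda W$. Differentiating shows that the second is $-\frac15D\bar\Phi=-\frac15\bar G_1$. This proves \eqref{Basic} for $j=0$.

\medskip\noindent\emph{Step 2: derivatives.} All the operators commute with translations in $\xi$. Applying Step 1 to difference quotients therefore bounds the pure $\xi$-derivatives of order at most $k$. In polar coordinates, \eqref{BS} gives
\begin{equation}\label{System}
\begin{gathered}
\pr_\sigma G_1=mDG_2,\qquad \pr_\sigma G_2=(3\sin^2\theta-2\cos^2\theta)G_2-5mG_1-mDG_1-\omega,\\
\pr_\theta(mDG)=D(\cos2\theta\,G+\pr_\sigma G),\qquad \pr_\theta(\Phi-\Lambda W)=G_2 .
\end{gathered}
\end{equation}
Recall that $D=\alpha\pr_\xi$ and $\pr_\sigma=m\pr_\theta$. Thus the $\sigma$-derivative of $(G,mDG,\Phi-\Lambda W)$ is a combination of $G$, $mDG$, $\omega$ and their first $\xi$-derivatives, with trigonometric polynomials as coefficients. Induction on the number of $\sigma$-derivatives gives \eqref{Basic} for $j=k$. The first line of \eqref{System} then also gives $\|\pr_\sigma G\|_{Y^k}\le C\|\omega\|_{Y^k}$.

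\medskip\noindent\emph{Step 3: the coefficients.} Call $g$ \emph{regular} if $\|g\|_{Y^k}+\|\pr_\theta g\|_{Y^{k-1}}\le C\|\omega\|_{Y^k}$. This property is preserved under multiplication by trigonometric polynomials. By Step 2, the functions $\Phi-\Lambda W$, $G_1$, $mG_2$ and $mDG$ are regular. Hence so are
\begin{align*}
a-\Lambda W&=(\Phi-\Lambda W)+\sin^2\theta\,G_1+mG_2,\\
b+2\Lambda W&=-2(\Phi-\Lambda W)-\cos^2\theta\,G_1+mG_2,\\
\cos\theta\,Da&=\cos\theta\,G_1+\sin\theta\,mDG_1+\cos\theta\,mDG_2,\\
\sin\theta\,Db&=-2\sin\theta\,G_1-\cos\theta\,mDG_1+\sin\theta\,mDG_2 .
\end{align*}
In particular $\tilde v$ and $2a+b$ are regular. For the velocity gradient, put $E_1=\pr_ru^r-a$ and $E_2=\pr_zu^r$. The curl and divergence equations give $\pr_ru^z=E_2+\omega$ and $\pr_zu^z-b=-E_1-(2a+b)$. Computing the radial derivatives of $u^r$ and $u^z$, we find
\[\cos\theta\,E_1+\sin\theta\,E_2=\cos\theta\,Da,\qquad -\sin\theta\,E_1+\cos\theta\,E_2=\sin\theta\,(Db+2a+b)-\cos\theta\,\omega .\]
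The matrix on the left is a rotation. So each entry of $\tilde\cM$ is a regular function plus $\alpha q(\theta)W_i$, for some $i$ and some trigonometric polynomial $q$.

If $g$ is regular, then $\pr_\sigma g=m\pr_\theta g$ and $m^{2-\alpha/10}\le m^\eta$ give
\[\|hg\|_k\le C\alpha^{-1/2}\|\omega\|_{Y^k}\le C\sqrt\alpha\,\|hW\|_k .\]
The terms $\alpha qW_i$ obey the same bound, by \eqref{Multipliers} and Proposition \ref{Product}. Finally, for $h=1$, Sobolev embedding on unit squares gives $|\pr_\theta g|\le Cm^{-\eta/2}\|\pr_\theta g\|_{Y^2}$. Hence $|\pr_\sigma\tilde v|\le C\alpha m^{1/2}\|W\|_k$, which completes the bound on $[\tilde v]_k$.
\end{proof}

\section{Final Energy Estimates}\label{Final}

\subsection{Bounds on $B$ and $N$}

\begin{lemma}\label{Nonlinear}
For $j\ge3$,
\begin{equation}\label{Size}
[B(H)]_j\le C(\sqrt\alpha+\|H\|_j),\qquad \|N(H)\|_j\le C(\sqrt\alpha+\|H\|_j^2),
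\end{equation}
and
\begin{multline}\label{Lip}
\|N(H)-N(H')\|_j+\|(B(H)-B(H'))\cdot\nabla H''\|_j\\
\le C\big(\sqrt\alpha+\|H\|_j+\|H'\|_j+\|H''\|_{j+1}\big)\|H-H'\|_j .
\end{multline}
\end{lemma}

\begin{proof}
The function $1/w$ and its derivatives are $O(e^{-|\xi|/2})$. Thus $e^{|\xi|/2}W$ is bounded. By the Cauchy--Schwarz inequality and Sobolev embedding in $\xi$,
\[|\Lambda_0(H/w)|+\|\Lambda(H/w)\|_{W^{j,\infty}}\le C\|H\|_j .\]
For both choices of $h$ we have $hf\in H^j(\R)$ and $h/w\in W^{j,\infty}(\R)$. So $\|hF_*\|_j\le C$ and $\|hH/w\|_j\le C\|H\|_j$.

Now apply Proposition \ref{EllipticProp}, \eqref{Multipliers} and Proposition \ref{Product} to \eqref{DefB} and \eqref{DefN}. The field $B$, measured in $[\,\cdot\,]_j$, is affine in $H$, with constant part $O(\sqrt\alpha)$ and linear part $O(1)$. The same holds for the first bracket in \eqref{DefN}, measured in $\|\cdot\|_{j,\ul}$. The second line of \eqref{DefN} is affine in $H$ with values in $X^j$, and both of its parts are $O(\sqrt\alpha)$. For this last claim we use $h=y^{-1/2}$ and $y^{1/2}L\in H^j(\R)$. Since $\|\nabla H''\|_j\le C\|H''\|_{j+1}$, the lemma follows.
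\end{proof}

\subsection{The linear problem}

\begin{lemma}\label{Linear}
Let $j\ge3$, $\sup_s[B]_j<\infty$, $g\in L^\infty_{\rm loc}X^j$ and $H(0)\in X^j$. Then $\pr_sH+\cL H+B\cdot\nabla H=g$ has a unique solution in $L^\infty_{\rm loc}X^j$. With $\gamma=\frac13-C\sup_s[B]_j$, it satisfies
\begin{equation}\label{Duhamel}
|H(s)|_j\le e^{-\gamma s}|H(0)|_j+\int_0^se^{-\gamma(s-s')}|g(s')|_j\,ds' .
\end{equation}
\end{lemma}

\begin{proof}
For solutions in $X^{j+1}$, the estimate follows from Propositions \ref{CoercivityProp} and \ref{Transport}. In general, mollify $B$, $g$ and $H(0)$ in $(\xi,\sigma)$. The weights have Lipschitz logarithms, so this increases $[B]_j$ by at most a fixed factor, and the mollified data and sources converge in $X^j$.

The transport equation with the smooth field $(1,-3L)+B$ is solved by characteristics, and it preserves Sobolev spaces with any weight $m^c$. We use this first for $H$, with $c=\frac1{100}$. We then use it for $\pr_\sigma H$, with $c=-\frac\alpha{10}$. The extra source $\pr_\sigma B^\xi\,\pr_\xi H$ is admissible because $\pr_\sigma B^\xi$ and its derivatives are $O(m^{1/2})$. The remaining terms of $\cL$ are bounded on every $X^i$ and are added by Duhamel's formula. So the mollified problem has a solution in every $X^i$, and a weak limit gives existence and \eqref{Duhamel}. Uniqueness follows from the energy estimate in $X^0$.
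\end{proof}

\subsection{Final Estimate}

\begin{proof}[Proof of Theorem \ref{Stability}]
Let $\mathcal B=\{|H|_k\le\epsilon\}$. We choose $\epsilon$ small, and then $\alpha$ small, depending only on $k$. By weak compactness, $\mathcal B$ is complete for the distance $|H-H'|_{k-1}$. By \eqref{Size}, for $H\in\mathcal B$ we have $|N(H)|_k\le\epsilon/4$, and the field $B(H)$ gives $\gamma\ge\frac14$ in \eqref{Duhamel} for $j=k-1$ and $j=k$. We take $\epsilon_0=e^{-M}\epsilon$.

\medskip\noindent\emph{Global existence.} Fix $H(0)\in\mathcal B$. Given a continuous path $Z:[0,\infty)\to\mathcal B$, solve
\[\pr_sH+\cL H+B(Z)\cdot\nabla H=N(Z).\]
By \eqref{Duhamel}, $H$ stays in $\mathcal B$, and by the equation it is Lipschitz in $X^{k-1}$. If $H'$ corresponds to another path $Z'$, then
\begin{equation}\label{Difference}
\big(\pr_s+\cL+B(Z)\cdot\nabla\big)(H-H')=N(Z)-N(Z')-\big(B(Z)-B(Z')\big)\cdot\nabla H' .
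\end{equation}
By \eqref{Lip}, the $|\cdot|_{k-1}$ norm of the right side is at most $\frac1{20}|Z-Z'|_{k-1}$. So $Z\mapsto H$ is a contraction for $\sup_s|\cdot|_{k-1}$, and its fixed point is a global solution of \eqref{HEq} in $\mathcal B$. Uniqueness in $L^\infty_{\rm loc}X^k$ follows from \eqref{Difference} with $Z=H$, $Z'=H'$ and Gr\"onwall's inequality.

\medskip\noindent\emph{The profile.} For two solutions in $\mathcal B$ with different data, the same argument gives
\[|H(s)-H'(s)|_{k-1}\le e^{-s/5}|H(0)-H'(0)|_{k-1}.\]
The solution maps at times $s>0$ are thus commuting contractions of $\mathcal B$, and they have a unique common fixed point $\bar H$. It has no swirl, since the closed set $\{H_2=H_3=H_4=0\}$ is invariant. Letting $s\to\infty$ in \eqref{Duhamel} gives $|\bar H|_k\le4|N(\bar H)|_k$, so $|\bar H|_k\le C\sqrt\alpha$ by \eqref{Size}. The same construction with $k+1$ in place of $k$ gives a stationary solution of size $C\sqrt\alpha$ in $X^{k+1}$. For small $\alpha$ it lies in $\mathcal B$, so it equals $\bar H$.

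\medskip\noindent\emph{Convergence in $X^k$.} Take $Z=H$ and $Z'=H'=\bar H$ in \eqref{Difference}. Since $\|\bar H\|_{k+1}\le C\sqrt\alpha$, we may now use \eqref{Lip} with $j=k$. This gives $|H(s)-\bar H|_k\le e^{-s/5}|H(0)-\bar H|_k$. The same equation gives $\|\pr_sH\|_{k-1}\le C\|H-\bar H\|_k$, and \eqref{Decay} follows.
\end{proof}

\section{Derivation of the laws}\label{Laws}

This section only translates Theorem \ref{Stability} into the variables of \cite{EGM}.

\begin{proof}[Proof of Theorem \ref{Modulated}]
\emph{The norms.} We have $\sin2\theta\,\pr_\theta=2\pr_\sigma$, $d\theta=m\,d\sigma$ and $(1+y)^4y^{-4}dy=4w^2d\xi$. Therefore
\[C^{-1}\|g\|_{\cH^k}\le\|wg\|_k\le C\alpha^{-1/2}\|g\|_{\cH^k}.\]
Let $\vec\eps=(\eps,\omega^r,\omega^z,V)$, with the last three entries computed from $u^\phi=\rho\,\cU$. Then $(\cU,\tan\theta\,\cU)=V(\cos\theta,\sin\theta)$, and $(\omega^z-V,-\omega^r)$ is the rotation by $\theta$ of $(\cU+\alpha\pr_\xi\cU,\pr_\theta\cU)$. Trigonometric polynomials multiply $\cH^k$ uniformly in $\alpha$, because their $\sigma$-derivatives are $O(m)$. Also $\|\cU\|_{\cH^{k+1}}$ is bounded by the $\cH^k$ norms of $\cU$, $\pr_\xi\cU$ and $m\pr_\theta\cU$. Hence
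\begin{equation}\label{Norms}
\|w\vec\eps\,\|_k\le C\alpha^{-1/2}\cE,\qquad \cE\le C\alpha^{-1}\|w\vec\eps\,\|_k .
\end{equation}

\medskip\noindent\emph{The change of variables.} Let $T_\kappa g(y,\theta)=\kappa g(y/\kappa,\theta)$, so that $\Lambda_0T_\kappa g=\kappa\Lambda_0g$. For $\kappa$ near $1$, the map $T_\kappa$ and its inverse are bounded for the norm $\|w\,\cdot\|_k$. Let $\bar W=F_*e_1+\bar H/w$ and define
\[\bar\kappa=1+\delta=\frac1{\Lambda_0\bar W-1},\qquad F=2\alpha T_{\bar\kappa}\bar W_1 .\]
We have $w(F_*-\pr_\xi F_*)=y^{1/2}L\Gamma\in X^k$ and $\bar H\in X^{k+1}$. Differentiating in $\kappa$ thus gives, for $\kappa$ near $1$,
\begin{equation}\label{Dilate}
\|w(T_\kappa\bar W-T_{\bar\kappa}\bar W)\|_k\le C|\kappa-\bar\kappa| .
\end{equation}
Given a solution from Theorem \ref{Stability} that satisfies \eqref{Compatible}, set
\[\kappa=\frac{2+\delta}{\Lambda_0W},\qquad Fe_1+\vec\eps=2\alpha T_\kappa W,\qquad \lambda=\kappa\ell,\qquad \mu=\kappa e^s\lambda^{1+\delta},\qquad \frac{d\tau}{ds}=\frac1\kappa .\]
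Then \eqref{Rescale} becomes \eqref{ModForm}, and $\Lambda_0\eps=0$. Logarithmic differentiation gives
\begin{equation}\label{Kappa}
\frac{\lambda_\tau}\lambda+1=\kappa-\bar\kappa+\kappa_s,\qquad \frac{\mu_\tau}\mu=(2+\delta)\Big(\frac{\lambda_\tau}\lambda+1\Big).
\end{equation}
For $W=\bar W$ we get $\kappa=\bar\kappa$, $\lambda_t=-1$ and $\mu_t=0$, which is the self-similar solution. In general, \eqref{Decay} and \eqref{Dilate} give
\[|\kappa-\bar\kappa|+|\kappa_s|+\alpha^{-1}\|w\vec\eps\,\|_k\le Ce^{-\tau/6}\|H^{\rm in}-\bar H\|_k ,\]
where $H^{\rm in}$ is the datum and we used $ds/d\tau=\kappa\ge\frac56$. In particular $\cE\to0$ and $\mu$ stays bounded.

\medskip\noindent\emph{Conclusion.} Given $(\eps_0,\cU_0)$, start the autonomous equation \eqref{WEq} at $s=-\log\bar\kappa$, with $\ell=1/\bar\kappa$ and $W=\bar W+(2\alpha)^{-1}T_{\bar\kappa}^{-1}\vec\eps_0$. As $\Lambda_0\eps_0=0$, we have $\kappa=\bar\kappa$ and $\lambda=\mu=1$ initially. By \eqref{Norms},
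\[\|H^{\rm in}-\bar H\|_k\le C\alpha^{-3/2}\cE(0)\le C\delta_0 .\]
So Theorem \ref{Stability} applies for small $\delta_0$ and $\alpha$, and the estimates above give the stated decay.

For uniqueness, we reverse the change of variables. Given a modulated solution, the first equation in \eqref{Kappa}, with $\kappa_s=\kappa_\tau/\kappa$ and $\kappa(0)=\bar\kappa$, is a linear ODE for $1/\kappa$ whose solution stays positive. By \eqref{ModLaws}, $W=(2\alpha)^{-1}T_\kappa^{-1}(Fe_1+\vec\eps)$ and $\ell=\lambda/\kappa$ satisfy \eqref{Rescale}. Thus $W$ is the unique solution of Theorem \ref{Stability}.
\end{proof}

\begin{remark}\label{Same}
The profile of \cite{E}, as recalled in \cite[Section 2.3]{EGM}, has the form $F'=2\alpha F_*+\alpha^2g$ with $\|g\|_{\cH^k}\le C$ and a small exponent $\delta'$. Any such profile equals $F$. Indeed, $W'=(2\alpha)^{-1}T_{1+\delta'}^{-1}F'e_1$ solves the stationary form of \eqref{WEq} with $(1+\delta')^{-1}$ in place of $\Lambda_0W'-1$. By \eqref{HEq}, the difference of these two constants times $wW'$ lies in $X^0$. Since $wF_*\notin X^0$, the constants agree. Hence $2+\delta'=\Lambda_0F'/(2\alpha)=2+O(\alpha)$, and so $\|w(W'-F_*e_1)\|_k\le C\sqrt\alpha$. Now \eqref{Decay} gives $W'=\bar W$.
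\end{remark}

\appendix
\section{Appendix: Product Rules}

Let $S$ be a strip $n<\xi<n+1$, and write $\|\cdot\|_{k,S}$ for the $X^k$ norm on $S$.

\begin{lemma}\label{Embedding}
If $|J|\le k-2$, then $\|\pr^Jg\|_{L^\infty(S)}\le C\|g\|_{k,S}$. If $|J|,|K|\le k-1$, then
\begin{equation}\label{Mixed}
\int_S|\pr^Jg|^2|\pr^Kg'|^2\max(\pi_J,\pi_K)\le C\|g\|_{k,S}^2\|g'\|_{k,S}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int m^{\alpha/10}d\sigma\le20/\alpha$, the Cauchy--Schwarz inequality gives
\[\sup_\sigma|g|^2\le C\int|g|^2m^{1/100}d\sigma+\frac C\alpha\int|\pr_\sigma g|^2m^{-\alpha/10}d\sigma .\]
This and Sobolev embedding in $\xi$ give, for $|J|\le k-1$,
\[\int_n^{n+1}\sup_\sigma|\pr^Jg|^2\,d\xi+\sup_{n<\xi<n+1}\int|\pr^Jg|^2\pi_J\,d\sigma\le C\|g\|_{k,S}^2 .\]
For \eqref{Mixed}, use the second term for the factor with the larger weight and the first term for the other factor. For the $L^\infty$ bound, use the first term for $\pr^Jg$ and $\pr_\xi\pr^Jg$.
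\end{proof}

\begin{proposition}[Product Rule]\label{Product}
For $k\ge3$ we have $\|gg'\|_k\le C\|g\|_{k,\ul}\|g'\|_k$ and $\|gg'\|_{k,\ul}\le C\|g\|_{k,\ul}\|g'\|_{k,\ul}$.
\end{proposition}

\begin{proof}
Consider a term $\pr^Jg\,\pr^Kg'$ of the Leibniz formula on $S$. Its weight is $\pi_{J+K}=\max(\pi_J,\pi_K)$. If $|J|,|K|\le k-1$, use \eqref{Mixed}. Otherwise one factor is undifferentiated, and we bound it in $L^\infty$. Then sum, or take the supremum, over the strips.
\end{proof}

\begin{proposition}[Transport Estimate]\label{Transport}
For $k\ge3$ and $H\in X^{k+1}$ we have $|(B\cdot\nabla H,H)_k|\le C[B]_k\|H\|_k^2$.
\end{proposition}

\begin{proof}
In the term $B\cdot\nabla\pr^IH$ we integrate by parts, using that $\|B\|_{W^{1,\infty}}\le C[B]_k$ and that $\log(e^{ML}\pi_I)$ is Lipschitz. The other terms of $\pr^I(B\cdot\nabla H)$ have the form $\pr^JB\,\pr^KH$ with $1\le|J|,|K|\le k$, $|J|+|K|\le k+1$ and $\pi_I\le\max(\pi_J,\pi_K)$. We bound them in $L^2(\pi_I)$ on each strip and sum.

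If $|J|,|K|\le k-1$, use \eqref{Mixed}. If $|J|=k$, then $J=I$ and $|K|=1$, and we bound $\pr^KH$ in $L^\infty(S)$. If $|K|=k$, then $|J|=1$, and bounding $\pr^JB$ in $L^\infty$ suffices unless $\pi_K<\pi_I$. The only such term is $\pr_\sigma B^\xi\,\pr_\xi^kH$. For it, the definition of $[B]_k$ gives $|\pr_\sigma B^\xi|^2\pi_I\le[B]_k^2\,m^{1-\alpha/10}\le[B]_k^2\,\pi_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J. Bang and A. Cheskidov. Sharp finite-time blow-up for unforced axisymmetric Euler without swirl via multiscale data. arXiv:2611.18151, 2026.

\bibitem{Chen} J. Chen. Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity, I and II. arXiv:2605.15149 and arXiv:2605.15130, 2026.

\bibitem{CH} J. Chen and T. Y. Hou. Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary. \emph{Comm. Math. Phys.}, 383:1559--1667, 2021.

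\bibitem{CHH} J. Chen, T. Y. Hou, and D. Huang. On the finite time blowup of the De Gregorio model for the 3D Euler equations. \emph{Comm. Pure Appl. Math.}, 74:1282--1350, 2021.

\bibitem{CF} R. R. Coifman and C. Fefferman. Weighted norm inequalities for maximal functions and singular integrals. \emph{Studia Math.}, 51:241--250, 1974.

\bibitem{CPT} C. Collot, C. Prange, and J. Tan. Stable self-similar singularity formation for infinite energy solutions of the incompressible porous medium equations. arXiv:2507.17381, 2025.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, and F. Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. \emph{Ann. PDE}, 11, 2025.

\bibitem{E} T. M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math. (2)}, 194:647--727, 2021.

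\bibitem{EGM} T. M. Elgindi, T.-E. Ghoul, and N. Masmoudi. On the stability of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Camb. J. Math.}, 9:1035--1075, 2021. Numbering refers to the 2019 arXiv version.

\bibitem{KS} A. Kiselev and V. \v Sver\'ak. Small scale creation for solutions of the incompressible two-dimensional Euler equation. \emph{Ann. of Math. (2)}, 180:1205--1220, 2014.

\bibitem{MB} A. J. Majda and A. L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{OA} OpenAI. Finite time blowup for the Euler equation. Preprint, 2026.

\bibitem{SWZZ} F. Shao, D. Wei, P. Zhang, and Z. Zhang. Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity. arXiv:2605.19716, 2026.

\bibitem{SWZ} F. Shao, D. Wei, and Z. Zhang. Finite-time blow-up for axisymmetric Euler equations with swirl. arXiv:2612.10322, 2026.

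\bibitem{Sh} S. Shkoller. Incompressible Euler blowup below the $C^{1,\frac13}$ threshold. arXiv:2603.10945, 2026.

\bibitem{St} E. M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
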